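\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}
\def\dd{\hbox{-}}

\title{Detecting a long odd hole faster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each fixed integer $\ell\ge5$, we show how to decide in time $O(n^{3\ell+52})$ whether an $n$-vertex graph has an induced odd cycle of length at least $\ell$. The previous bound was $O(n^{20\ell+40})$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $|G|$ is the number of vertices of $G$. A {\em hole} is an induced cycle with at least four vertices. The {\em length} of a path or cycle is its number of edges.

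Chudnovsky, Scott, Seymour and Spirkl~\cite{odd} gave the first polynomial-time test for odd holes, and faster tests were found by Lai, Lu and Thorup~\cite{LLT} and by Chiu, Lai and Lu~\cite{CLL}. Chudnovsky, Scott and Seymour~\cite{long} showed that an odd hole of length at least $\ell$ can be detected in time $O(|G|^{20\ell+40})$, for each fixed $\ell\ge5$. As far as we know, their dependence on $\ell$ has not been improved. We reduce the coefficient of $\ell$ from twenty to three.

\begin{thm}\label{main}
For every fixed integer $\ell\ge5$ there is a deterministic algorithm as follows.
\begin{description}
\item[Input:] A graph $G$.
\item[Output:] Whether some hole of $G$ is odd and has length at least $\ell$.
\item[Running time:] $O(|G|^{3\ell+52})$.
\end{description}
\end{thm}

Three related results give some context.
\begin{itemize}
\item Cook and Seymour~\cite{even} detect an even hole of length at least $\ell$ in time $O(|G|^{9\ell+3})$.
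\item With $\ell$ as a parameter, our problem is W[1]-hard, by an argument of Hajebi reported in~\cite{even}. So the exponent must grow with $\ell$ unless FPT $=$ W[1].
\item If parity is ignored, a hole of length at least $\ell$ can be detected in time $O(|G|^{\ell+1})$; see~\cite{long}.
\end{itemize}
The last of these suggests $\ell+O(1)$ as the natural target for the exponent in \ref{main}. We have not been able to reach it or to rule it out.

From now on $\ell\ge5$ is fixed, and {\em long} means ``of length at least $\ell$''. A vertex outside a hole $C$ is {\em $C$-major} if its neighbours in $C$ are not all contained in a three-vertex path of $C$. As in~\cite{berge,odd,long}, the main task is to delete the $C$-major vertices of an unknown shortest long odd hole $C$, after which $C$ can be rebuilt from shortest paths. Following~\cite{odd,long}, we choose a $C$-major vertex $x$ that has the longest stretch $D$ of $C$ between two consecutive neighbours. It is then enough to remove the $C$-major vertices nonadjacent to $x$. In~\cite{long} this is done by guessing subpaths of $C$ with about $20\ell$ vertices in total, and deleting the vertices that attach to them. We need only three subpaths of length about $\ell$, together with a bounded number of other vertices. The method is as follows.
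\begin{itemize}
\item We guess a long subpath at one end of $D$. This allows us to 2-colour the attachments to $C$ of the surviving major vertices in such a way that the colours determine the parities of holes.
\item Since $C$ is odd, the colour has to change somewhere. Either about $2\ell$ further guesses remove all the major vertices nonadjacent to $x$, or the change occurs along a path $Q$ of $C$ that has a special form.
\item In the second case we guess a long subpath at each end of $Q$. We show that a suitable part of $Q$ can then be {\em computed} by shortest paths, although major vertices are still present. This part may be arbitrarily long, and it removes all the remaining major vertices nonadjacent to $x$.
\end{itemize}
The last step is the main new idea. The colouring develops the notion of ``$x$-parity'' in~\cite{long}, and our search for a change of colour is a cyclic relative of theorem 4.3 of that paper. We use two results of~\cite{long} as black boxes, stated below as \ref{jewel} and \ref{isometric}.

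Sections 2 and 3 contain the preliminary tests and reduce the problem to a structural statement, \ref{cleaning}. That statement is proved in sections 4--6, and section 7 assembles the algorithm.

\section{Three preliminary tests}

Two sets of vertices are {\em anticomplete} if they are disjoint and no edge joins them. We often identify a path with its vertex set, and $P^*$ denotes the set of internal vertices of a path $P$. To {\em guess} $k$ vertices means to try all $O(|G|^k)$ choices for them.

The next two definitions come from~\cite{long}. A {\em long jewel} is formed by three induced paths $Q_1,Q_2,P$ with the same two ends, where $Q_1,Q_2$ have opposite parity, $P$ is long, and $P^*$ is anticomplete to $Q_1^*\cup Q_2^*$. Its {\em order} is $\max(|V(Q_1)|,|V(Q_2)|)$.

A {\em long pyramid} is formed by three induced paths $P_1,P_2,P_3$ of positive length, at least two of them long, where $P_i$ joins $v_0$ to $v_i$. The paths are disjoint apart from the {\em apex} $v_0$, the vertices $v_1,v_2,v_3$ form a triangle, and the edges of this triangle are the only edges between different sets $P_i\setminus\{v_0\}$.

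Each of these configurations contains a long odd hole. We need theorem 2.2 of~\cite{long}, and the three-in-a-tree algorithm of Chudnovsky and Seymour~\cite{tree}:

\begin{thm}\label{jewel}
For fixed $k$, one can decide in time $O(|G|^{2k+\ell})$ whether $G$ contains a long jewel of order at most $k$.
\end{thm}

\begin{thm}\label{tree}
One can decide in time $O(|G|^4)$ whether three given vertices of $G$ belong to a common induced tree.
\end{thm}

The test for long pyramids in~\cite{long} takes time $O(|G|^{6\ell+8})$, which is too slow for us. Instead we adapt the pyramid test of~\cite{tree}, much as Cook and Seymour~\cite{even} adapted its theta test.

\begin{thm}\label{pyramid}
There is an algorithm as follows.
\begin{description}
\item[Input:] A graph $G$.
\item[Output:] Either that $G$ has a long odd hole, or that $G$ contains no long pyramid.
\item[Running time:] $O(|G|^{2\ell+6})$.
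\end{description}
\end{thm}
\Proof
Guess a triangle $v_1v_2v_3$, a neighbour $v_3'$ of $v_3$, and for $i=1,2$ an induced path $B_i$ of length $\ell-1$ from $v_i$ to some vertex $b_i$. We require $B_1,B_2,\{v_3\}$ to be disjoint, and joined only by the edges of the triangle. Delete every vertex other than $b_1,b_2,v_3$ that belongs to or has a neighbour in $(B_1\cup B_2)\setminus\{b_1,b_2\}$, and delete every neighbour of $v_3$ other than $v_3'$. Apply \ref{tree} to $b_1,b_2,v_3$ in what remains.

If $G$ contains a long pyramid, then some guess yields a tree. Conversely, a minimal such tree is the union of three paths, possibly of length zero, from some vertex to $b_1,b_2,v_3$. This vertex is not $v_3$, because $v_3$ has degree one. Extend the first two paths by $B_1,B_2$. Any two of the three resulting paths, with an edge of the triangle, form a long hole. Two of the paths have equal parity, so one of these holes is odd. There are $O(|G|^{2\ell+2})$ guesses, and this proves \ref{pyramid}.\bbox

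Call $G$ a {\em candidate} if it contains no long pyramid, no long jewel of order at most $\ell+3$, and no long odd hole of length at most $2\ell+2$. (This is slightly more restrictive than the definition in~\cite{long}.) From \ref{jewel}, \ref{pyramid}, and exhaustive search for the short holes, we obtain:

\begin{thm}\label{candidate}
In time $O(|G|^{3\ell+6})$ one can determine either that $G$ has a long odd hole or that $G$ is a candidate.
\end{thm}

\section{Lightest paths}

Applying theorem 3.3 of~\cite{long} to the graph obtained by deleting the $C$-major vertices gives the following. Here $d_C$ denotes distance in $C$.

\begin{thm}\label{isometric}
Let $C$ be a shortest long odd hole in a candidate $G$, and let $u,v\in V(C)$. Every path of $G$ between $u,v$ that contains no $C$-major vertex has length at least $d_C(u,v)$.
\end{thm}

We break ties by the device used in~\cite{even}. Number the vertices of $G$, and give the $i$th vertex weight $1+2^{-i}$. Distinct sets of vertices then have distinct weights, and a set with fewer vertices is lighter. In particular the lightest long odd hole is a shortest one. The lightest path between two given vertices can be found in time $O(|G|^3)$, by Dijkstra's algorithm with numbers of $O(|G|)$ bits.

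\begin{thm}\label{lightest}
Let $C$ be the lightest long odd hole in a candidate $G$, and let $U$ be a path of $C$ of length at most $|C|/2-2$. Then $U$ is the lightest path of $G$ between its ends that contains no $C$-major vertex.
\end{thm}
\Proof
Let $U$ have ends $u,v$ and length $k$; we may assume $k\ge2$. Let $U'$ be the lightest such path, and let $W$ be the other path of $C$ between $u,v$. By \ref{isometric}, $U'$ has length $k$.

Suppose that an internal vertex of $U'$ equals or is adjacent to some $c\in W^*$. By \ref{isometric}, $d_C(u,c)$ and $d_C(c,v)$ are at most $k$, and their sum is at most $k+2$. Both distances are therefore attained along $W$, and so $W$ has length at most $k+2$, a contradiction. Hence $U'\cup W$ is a long odd hole. It is not lighter than $C$, and so $U'=U$. This proves \ref{lightest}.\bbox

Let $C$ be a shortest long odd hole and let $v$ be $C$-major. A {\em gap} of $v$ is a path of $C$ of positive length whose two ends are its only vertices adjacent to $v$. A long gap together with $v$ forms a hole shorter than $C$, and so
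\begin{center}
{\em every long gap is even.}
\end{center}
A {\em base} is a pair $(x,D)$ where $x$ is $C$-major and $D$ is a gap of $x$, chosen with $D$ as long as possible. Every $C$-major vertex has a neighbour in $D$, since otherwise it would have a longer gap.

A set $S\subseteq V(C)$ {\em catches} each vertex outside $C$ that has a neighbour in $S$. Let $S^+$ consist of $S$ and all vertices of $C$ with a neighbour in $S$. The {\em cost} of $S$ is $|S^+|$. If we know $S$ and $S^+$, we can find the set $Z(S)$ of vertices caught by $S$: these are the vertices not in $S^+$ that have a neighbour in $S$.

A {\em midpoint} of a path divides it into two subpaths, its {\em halves}, whose lengths differ by at most one. The next three sections prove the following.

\begin{thm}\label{cleaning}
Let $C$ be the lightest long odd hole in a candidate $G$, and let $(x,D)$ be a base where $D$ has length more than $2\ell$. Then there is a set $S\subseteq V(C)$ of cost at most $3\ell+39$, containing the ends of $D$, such that one of the following holds.
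\begin{itemize}
\item $S$ catches every $C$-major vertex nonadjacent to $x$.
\item There are vertices $y,z$ and a path $I'$ of $C$ such that $S\cup I'$ catches every $C$-major vertex nonadjacent to $x$. Moreover, each half of $I'$ is the lightest path between its ends in the graph obtained from $G$ by deleting $Z(S)$, $y$, $z$, and all neighbours of $y$ or $z$.
\end{itemize}
\end{thm}

\section{Colours and links}

Until the end of section 6, $G,C,x,D$ are as in \ref{cleaning}, and ``major'' means ``$C$-major''. Let $C$ have length $L$. We name its vertices by the integers modulo $L$, in order, and write $[i,j]$ for the path $i\dd(i+1)\dd\cdots\dd j$. When such a path occurs in the description of a hole, it may be traversed in either direction. Choose the names so that $D=[p,L]$, and let $P=[0,p]$. Since $D$ is even, $p$ is odd. Define
$$S_0=[L-\ell,L+1]\cup[p-1,p+4],$$
which has cost at most $\ell+12$ and catches $x$. Let $N$ be the set of major vertices not caught by $S_0$, and let $M$ be the set of those in $N$ that are nonadjacent to $x$. For $S\subseteq V(C)$, let $M(S)$ be the set of vertices in $M$ not caught by $S$.

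Each $w\in N$ has neighbours in $D$, and they all lie in $D^\circ=[p+5,L-\ell-1]$. Let $\sigma(w)$ and $t(w)$ be the least and the greatest of them, and let $f(w)$ be the least positive neighbour of $w$ in $C$. The gap $[t(w),L+f(w)]$ of $w$ is long, and is no longer than $D$. Hence
$$f(w)\equiv L-t(w)\pmod 2\qquad\hbox{and}\qquad f(w)\le t(w)-p.$$
Put $f(x)=0$. If $j\in\{0,\ldots,L-1\}$ is adjacent to $w\in N\cup\{x\}$, its {\em colour} as a neighbour of $w$ is $j+f(w)$ modulo two. Thus for $w\in N$, the neighbour $f(w)$ has colour $0$ and $t(w)$ has colour $1$.

Let $u,w\in N\cup\{x\}$ be distinct. A path between them is {\em balanced} if its length is congruent to $f(u)+f(w)$ modulo two. If a hole is cut into paths at two or more vertices of $N\cup\{x\}$, then it is odd if and only if an odd number of these paths are unbalanced. For $w\in N$, the path
$$K(w,u)=w\dd[t(w),L+f(u)]\dd u$$
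is long and balanced whenever it is defined.

A {\em $(u,w)$-segment} is a minimal subpath of $[0,L-1]$ that contains a neighbour of $u$ and a neighbour of $w$. We call it balanced if the path obtained by adding $u,w$ is balanced. Equivalently, these two neighbours have the same colour.

Let $X=[p+5,L+\ell-1]$. We will see in a moment that $p>\ell$, and so $C$ has $p-\ell+5$ vertices outside $X$. The minimality of $C$ then gives:
\begin{quote}
(H) {\em A long hole with at most $p-\ell+4$ vertices outside $X$ is even. In particular, a long hole is even if it avoids $[p+1,p+4]$ and has at most three vertices outside $C$.}
\end{quote}

A vertex $w\in M$ is {\em thin} if it has exactly two neighbours in $D$ and they are adjacent. Thin vertices will need some special care.

\begin{thm}\label{basic}
We have $p\ge\ell+3$, and $x$ has a neighbour in $[2,p-2]$. Moreover, for each $w\in M$:
\begin{enumerate}
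\item[{\rm(a)}] $2\le f(w)\le p-2$;
\item[{\rm(b)}] if $w$ is thin then $t(w)<p+\ell$ and $f(w)<\ell$;
\item[{\rm(c)}] $\sigma(w)$ has colour $0$ if $w$ is thin, and colour $1$ otherwise;
\item[{\rm(d)}] every $(x,w)$-segment in $[2,p]$ is balanced.
\end{enumerate}
\end{thm}
\Proof
The paths $P$, $0\dd x\dd p$ and $D$ form a long jewel of order $p+1$, so $p\ge\ell+3$. Suppose that $x$ has no neighbour in $[2,p-2]$. If $x$ is adjacent to both or neither of $1,p-1$, it has a long odd gap. Otherwise $C$ and $x$ induce a long pyramid. Both are impossible.

If $\sigma(w)\le t(w)-2$, then $x\dd[p,\sigma(w)]\dd w\dd[t(w),L]\dd x$ is a long hole shorter than $C$. It is therefore even, and so $\sigma(w)$ and $t(w)$ have the same colour. This proves (c), the other cases being immediate. If (a) fails then $f(w)=\sigma(w)$, which has colour $0$. By (c), $w$ is thin and has no other neighbours in $C$, although it is major. So (a) holds.

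Let $w$ be thin. There is an induced path from $x$ to $w$ with interior in $[2,p-2]$. If $t(w)\ge p+\ell$, this path forms a long pyramid with $x\dd[p,t(w)-1]$ and $x\dd[t(w),L]$. Hence $t(w)<p+\ell$, and (b) follows.

Finally, an $(x,w)$-segment in $[2,p]$ forms a long hole with $K(w,x)$, so (d) follows from (H). This proves \ref{basic}.\bbox

Let $u,w\in N$ be distinct. An induced path between them is a {\em link} if its interior lies in $X$. It is an {\em inner path} if its interior is anticomplete to $X$ and has at most $p-\ell$ vertices. (If $u,w$ are adjacent, the edge $uw$ is the only link and the only inner path.) From (H) we have:

\begin{thm}\label{samesign}
Let $R$ be a link between $u,w\in N$. A long inner path between $u,w$, or a long $(u,w)$-segment in $[\ell+1,p]$, is balanced if and only if $R$ is balanced. If $R^*\subseteq D^\circ$, the same holds for every long $(u,w)$-segment in $P$.
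\end{thm}

We now give two ways to find a balanced link.

\begin{thm}\label{link}
Let $u\in M$ and $w\in N$, with $t(w)\le t(u)-2$. Suppose that there is a path from $w$ to $0$ with interior in $P\cup\{x\}$, none of whose internal vertices is adjacent to $u$. Then there is a balanced link between $u,w$ with interior in $D^\circ$, unless $u$ is thin and nonadjacent to $w$.
\end{thm}
\Proof
Take the given path $W$ to be induced. Together with $[t(w),L]$ it forms a long hole, so by (H) its length is congruent to $f(w)+1$ modulo two. Any link $R$ between $u,w$ with $R^*\subseteq[p+5,t(u)-2]$ forms a long hole with $W$ and $[t(u),L]$. By (H) again, every such link is balanced. So we may assume that there is no such link, and in particular that $u,w$ are nonadjacent.

It follows that $u$ has no neighbour in $[p+5,t(u)-2]$, since $w$ has one. If $u$ is not thin, then $t(u)$ is its only neighbour in $D$. In that case $w\dd[t(w),t(u)]\dd u$ is a link, and it is balanced because $t(w)$ and $t(u)$ both have colour $1$. This proves \ref{link}.\bbox

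Call $v\in M$ {\em generic} if it has no neighbour in $[0,\ell]\cup[p,p+\ell]$. By \ref{basic}, a generic vertex is not thin.

\begin{thm}\label{thin}
Let $u\in M$ be thin and let $v$ be generic. Then $u,v$ are nonadjacent. Moreover, let $w\in N$ be nonadjacent to $u$, with $t(w)\le t(u)-2$. If some inner path between $v,w$ has no internal vertex adjacent to $u$, then there is a balanced link between $u,w$.
\end{thm}
\Proof
Suppose that $u,v$ are adjacent. We have $t(u)\le t(v)-2$, and $v$ has no neighbour in $[0,f(u)]$. So the edge $uv$ is balanced, by \ref{link} applied to $v,u$. The path $x\dd[p,t(u)-1]\dd u$ is unbalanced. With the edge $uv$ and $K(v,x)$ it forms a long odd hole. This hole avoids $[1,p-1]$ and so is shorter than $C$, a contradiction.

For the second assertion, note that $f(u),f(w)<\ell$. If $f(w)=f(u)$, then $u\dd f(u)\dd w$ is a balanced link. If $f(w)<f(u)$, then $K(u,w)$ is a balanced link. So suppose that $f(u)<f(w)$, and let $W$ be the given inner path. Since $W\cup K(v,w)$ is a long hole, $W$ is balanced by (H). But the path $w\dd[t(w),t(u)-1]\dd u$ is unbalanced, and it forms a long hole with $W$ and $K(v,u)$. This hole is odd, contrary to (H). This proves \ref{thin}.\bbox

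We say that $u,w\in N$ are {\em close} if $|t(u)-t(w)|\le1$. The set $T(u)=[t(u)-1,t(u)+1]$ has cost five, and it catches $u$ and every vertex close to $u$.

A subpath $J$ of $[\ell+1,p]$ is {\em clear for} $u\in M$ if
\begin{itemize}
\item $u$ has no neighbour in $J$, and $x$ has a neighbour in $J$; and
\item if $u$ is thin, some generic vertex has a neighbour in $J$.
\end{itemize}
A larger subpath of $[\ell+1,p]$ that still contains no neighbour of $u$ is then also clear for $u$.

\begin{thm}\label{clear}
Let $u,w\in M$ be distinct and not close, and suppose that each has a neighbour in a path that is clear for the other. Then every long $(u,w)$-segment in $[\ell+1,p]$ is balanced.
\end{thm}
\Proof
We may assume that $t(w)\le t(u)-2$. Let $J$ be clear for $u$ and contain a neighbour of $w$. There is a path from $w$ to $0$ with interior in $J\cup\{x\}$, so \ref{link} applies. If $u$ is thin, there is an inner path from $w$ to a generic vertex with interior in $J$, so \ref{thin} applies in the exceptional case of \ref{link}. Thus $u,w$ are joined by a balanced link, and the result follows from \ref{samesign}.\bbox

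\section{Finding a change of colour}

If some $S\supseteq S_0$ of cost at most $3\ell+39$ catches all of $M$, then the first outcome of \ref{cleaning} holds. We assume in this section and the next that there is no such set. This has the following consequences.

\begin{thm}\label{plenty}
Let $S_0\subseteq S\subseteq V(C)$, where $S$ has cost at most $\ell+33$.
\begin{enumerate}
\item[{\rm(a)}] No path of $C$ with at most $2\ell+4$ vertices catches all of $M(S)$.
\item[{\rm(b)}] $M(S)$ contains a generic vertex.
\item[{\rm(c)}] If a subpath $J$ of $[\ell+1,p]$ catches $x$ but does not catch all of $M(S)$, then $J$ is clear for some vertex in $M(S)$.
\end{enumerate}
\end{thm}
\Proof
A path as in (a) has cost at most $2\ell+6$, and so has the set $[0,\ell]\cup[p,p+\ell]$. This gives (a) and (b). For (c), let $v\in M(S)$ be generic. If $v$ has no neighbour in $J$, then $J$ is clear for $v$. Otherwise $J$ is clear for every vertex of $M(S)$ that it does not catch.\bbox

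\begin{thm}\label{change}
There are close vertices $y,z\in M$, a subpath $Q=[q_1,q_2]$ of $[\ell+1,p]$ of length at least $2\ell+4$, and a set $S_2\supseteq S_0\cup T(y)\cup T(z)$ of cost at most $\ell+23$, such that:
\begin{itemize}
\item $Q$ is a $(y,z)$-segment, $q_1$ is a neighbour of $y$ of colour $1$, and $q_2$ is a neighbour of $z$ of colour $0$;
\item $Q$ catches $x$ and every vertex in $M(S_2)$; and
\item some path $J_y$ including $Q\setminus\{q_1\}$ is clear for $y$, and some path $J_z$ including $Q\setminus\{q_2\}$ is clear for $z$.
\end{itemize}
\end{thm}
\Proof
By \ref{plenty}(a) there exists $w_0\in M$ with $f(w_0)>2\ell$. It is not thin. Let $S_1=S_0\cup T(w_0)$, let $v\in M(S_1)$ be generic, and let $F=M(S_1)\cup\{x,w_0\}$.

Consider the gaps of members of $F$ that are maximal under inclusion; $D$ is one of them. Give each an {\em owner}, a member of $F$ of which it is a gap, choosing $x$ if possible, and otherwise $v$ if possible. By maximality, a gap not owned by $x$ has a neighbour of $x$ in its interior. Similarly, a gap owned by neither $x$ nor $v$ has a neighbour of $v$ in its interior.

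Regard these gaps as intervals of integers, repeated with period $L$. None includes another, so they form a sequence in which both ends increase. Let
$$G_0=[p-L,0],\ G_1,\ \ldots,\ G_k,\ G_{k+1}=[p,L]$$
be consecutive terms, with $G_i=[s_i,r_i]$.

\claim{1}{For $0\le i\le k$, we have $r_i-s_{i+1}\ge2\ell+4$, and $[s_{i+1},r_i]$ catches every member of $F$.}
By \ref{plenty}(a), $r_i$ lies in the interior of some term of the sequence. That term comes after $G_i$, so $s_{i+1}<r_i$. If some member of $F$ had no neighbour in $[s_{i+1},r_i]$, then some term would start before $s_{i+1}$ and end after $r_i$, which is impossible. The bound on the length now follows from \ref{plenty}(a). This proves (1).

\medskip
For $1\le i\le k$, let the {\em colour} of $G_i$ be the colour of $r_i$ as a neighbour of the owner. If $s_i<0$, then $r_i=f(u)$ where $u$ is the owner, and the colour is $0$. If $s_i\ge0$, then $s_i$ has the same colour as $r_i$, since $G_i$ is long.

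In particular $G_1$ has colour $0$. The right end of $G_k$ is $\sigma(u)$ where $u$ is its owner, and this is more than $p+2\ell$ by (1). So $G_k$ has colour $1$, by \ref{basic}(b) and (c). Choose $i\in\{1,\ldots,k-1\}$ such that $G_i$ has colour $0$ and $G_{i+1}$ has colour $1$. Let their owners be $z$ and $y$ respectively, and put $q_1=s_{i+1}$ and $q_2=r_i$. Note that $q_1\ge0$.

\claim{2}{$q_2\le p$.}
Suppose not. Then $q_2=\sigma(z)$, and this has colour $0$, so $z$ is thin and $q_2=t(z)-1\le p+\ell-2$. Also $s_i>0$, by \ref{basic}(a). The vertex $v$ has a neighbour in the interior of $G_i$, and none in $[p,p+\ell]$. Let $j$ be its greatest neighbour less than $p$. Thus $j>s_i$ and $j>\ell$. The gap $[j,\sigma(v)]$ of $v$ is long, so $j$ has colour $1$.

Hence $[j,q_2]$ is an unbalanced $(v,z)$-segment. By \ref{thin}, $v,z$ are nonadjacent, so this segment forms a long odd hole with $K(v,z)$. The hole has two vertices outside $C$, and it omits $\ell$, $p+\ell-1$ and $p+\ell$. So it is shorter than $C$, a contradiction. This proves (2).

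\claim{3}{$q_1\ge\ell+1$.}
Suppose not. The gap $[t(w_0)-L,f(w_0)]$ is included in a term of the sequence that starts before $0$, and so precedes $G_{i+1}$. Hence $r_{i+1}>f(w_0)$. Consequently $y\ne w_0$, and $U=[q_1,f(w_0)]$ is a long unbalanced $(y,w_0)$-segment.

Suppose that $y=x$. Then $q_1$ is odd, and so $q_1=1$ by \ref{basic}(d). The path $x\dd[p,\sigma(w_0)]\dd w_0$ is balanced by \ref{basic}(c). It forms a long odd hole with $U$. This hole avoids $[L-\ell,L]$ and so is shorter than $C$, a contradiction.

Thus $y\in M(S_1)$, and $y$ is not close to $w_0$. If $t(y)<t(w_0)$, we apply \ref{link} to $w_0,y$, using the path $y\dd[0,f(y)]$. If $t(y)>t(w_0)$, then $t(y)>p+2\ell$, and so $y$ is not thin. In this case we apply \ref{link} to $y,w_0$, using a path from $w_0$ through the interior of $G_{i+1}$ to $x$, and then to $0$. Either way $y,w_0$ are joined by a balanced link with interior in $D^\circ$. This contradicts \ref{samesign} applied to $U$, and proves (3).

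\medskip
Now $Q=[q_1,q_2]$ is an unbalanced $(y,z)$-segment in $[\ell+1,p]$, so $y,z\ne x$ by \ref{basic}(d). By (1), $x$ has neighbours in $Q$. By \ref{basic}(d), the first of them has colour $1$ and the last has colour $0$, so they are distinct.

Let $J_y$ and $J_z$ be the intersections of $[\ell+1,p]$ with the interiors of $G_{i+1}$ and $G_i$ respectively. Each contains a neighbour of $x$. If $y$ is thin, then $G_{i+1}\subseteq P$, because otherwise its right end would be $\sigma(y)$, of colour $0$. If $z$ is thin, then $G_i\subseteq P$, because $f(z)<\ell<q_2$. In either case the neighbour of $v$ in the interior of that gap lies in $[\ell+1,p]$. Hence $J_y$ is clear for $y$, and $J_z$ is clear for $z$.

Since $q_2\in J_y$ and $q_1\in J_z$, \ref{clear} shows that $y,z$ are close. Thus $T(y)\cup T(z)$ has cost at most six, and we may take $S_2=S_1\cup T(y)\cup T(z)$. This proves \ref{change}.\bbox

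\section{A path that can be computed}

Fix $y,z,Q,S_2,J_y,J_z$ as in \ref{change}. Since $y,z$ are close, they are joined by a link $R$ with interior in $\{t(y),t(z)\}$. By \ref{samesign}, $R$ is unbalanced.

If $w$ has a neighbour in $Q$, let $a(w)$ and $b(w)$ be its least and greatest neighbours in $Q$. No vertex of $M(S_2)$ is close to $y$ or $z$, so \ref{clear} gives:

\begin{thm}\label{arms}
Let $w\in M(S_2)$. If $a(w)\ge q_1+\ell$ and $[q_1,a(w)-1]$ is clear for $w$, then $a(w)$ has colour $1$. If $b(w)\le q_2-\ell$ and $[b(w)+1,q_2]$ is clear for $w$, then $b(w)$ has colour $0$.
\end{thm}

The arguments in this section are symmetric under reversing $Q$, exchanging $y$ with $z$, and exchanging the two colours. First we locate $x$.

\begin{thm}\label{xends}
$a(x)<q_1+\ell$ and $b(x)>q_2-\ell$.
\end{thm}
\Proof
By \ref{basic}(d), $a(x)$ has colour $1$ and $b(x)$ has colour $0$, so $b(x)-a(x)$ is odd. If it is at least three, then
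$$y\dd[q_1,a(x)]\dd x\dd[b(x),q_2]\dd z$$
forms an odd hole with $R$. By (H) this hole is not long, and the result follows.

Suppose then that $b(x)=a(x)+1$, and let $J=Q\cap[a(x)-\ell,b(x)+\ell]$. By \ref{plenty}(a) and (c), $J$ is clear for some $w\in M(S_2)$. By \ref{basic}(d), the last neighbour of $w$ in $Q$ before $J$ has colour $1$, and the first after $J$ has colour $0$, if they exist. They do not both exist, since $w$ has no long odd gap. So we may assume by symmetry that $a(w)$ comes after $J$. Then $a(w)$ has colour $0$, contrary to \ref{arms}. This proves \ref{xends}.\bbox

Next we choose the part of $Q$ that will catch the remaining vertices.

\begin{thm}\label{interval}
There is a set $S_3\supseteq S_2$ of cost at most $\ell+33$, and a subpath $I$ of $Q$ meeting $[q_1+\ell+1,q_2-\ell-1]$, such that every $e\in M(S_3)$ has a neighbour in $I$, and satisfies $a(e)\le j+\ell$ and $b(e)\ge j-\ell$ for all $j\in I$.
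\end{thm}
\Proof
Let $\alpha$ be the maximum of $a(w)$, and $\beta$ the minimum of $b(w)$, over all $w\in M(S_2)$. By \ref{plenty}(a), $\alpha>q_1+2\ell$ and $\beta<q_2-2\ell$. By \ref{xends} and \ref{plenty}(c), there are $g,h\in M(S_2)$ such that $[q_1,\alpha-1]$ is clear for $g$ and $[\beta+1,q_2]$ is clear for $h$. Thus $a(g)=\alpha$ and $b(h)=\beta$, and by \ref{arms} these neighbours have colours $1$ and $0$ respectively. Define
$$S_3=S_2\cup T(g)\cup T(h),\qquad I=[\min(\alpha-\ell,\beta),\ \max(\beta+\ell,\alpha)].$$
Then $I$ is a long subpath of $Q$. It contains $\alpha-\ell\ge q_1+\ell+1$ and $\beta+\ell\le q_2-\ell-1$, so it meets $[q_1+\ell+1,q_2-\ell-1]$. No vertex of $M(S_3)$ is close to $g$ or $h$.

\claim{1}{Every $e\in M(S_3)$ satisfies $a(e)<\beta+\ell$ and $b(e)>\alpha-\ell$.}
If the first inequality fails for some $e$, then by \ref{xends} and \ref{plenty}(c) we may choose $e\in M(S_3)$ such that $[q_1,\beta+\ell-1]$ is clear for $e$. By \ref{arms}, $a(e)$ has colour $1$. Hence $[\beta,a(e)]$ is a long unbalanced $(h,e)$-segment. But each of $h,e$ has a neighbour in a path clear for the other, contrary to \ref{clear}. The second inequality is symmetric. This proves (1).

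\medskip
Since also $a(e)\le\alpha$ and $b(e)\ge\beta$, the two inequalities in the theorem follow. It remains to show that $I$ catches $M(S_3)$.

\claim{2}{$x$ has a neighbour in $I$.}
Otherwise, by \ref{xends}, $x$ has a gap $[j,j']\subseteq Q$ with $I$ in its interior. By \ref{basic}(d), applied to the segments $[j,\alpha]$ and $[\beta,j']$, the ends $j,j'$ have colours $1$ and $0$. So this gap is long and odd, a contradiction. This proves (2).

\medskip
Suppose that $I$ does not catch $M(S_3)$. By (2) and \ref{plenty}(c), $I$ is clear for some $e\in M(S_3)$. Both $g$ and $h$ have neighbours in $I$. If $e$ has a neighbour in $Q$ before $I$, let $j$ be the last. Then $[j,\alpha]$ is a long $(e,g)$-segment, and $j$ lies in a path clear for $g$. So $j$ has colour $1$, by \ref{clear}. Similarly, if $e$ has a neighbour in $Q$ after $I$, then the first has colour $0$.

These neighbours do not both exist, since $e$ has no long odd gap. So we may assume that $b(e)$ comes before $I$ and has colour $1$. This contradicts \ref{arms}, and proves \ref{interval}.\bbox

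We can now finish the proof of the structural theorem.

\bigskip
\noindent{\bf Proof of \ref{cleaning}.}\ \
Let $S_3,I$ be as in \ref{interval}, and define
$$S=S_3\cup[q_1,q_1+\ell]\cup[q_2-\ell,q_2],\qquad I'=[i_1,i_2]=I\cap[q_1+\ell+1,q_2-\ell-1].$$
Then $S$ has cost at most $3\ell+39$. Since $S\cup I'$ includes $S_3\cup I$, it catches every major vertex nonadjacent to $x$.

Let $G'$ be obtained from $G$ by deleting $Z(S)$, $y$, $z$ and all neighbours of $y$ or $z$. It contains $I'$. Let $m$ be a midpoint of $I'$, and consider the lightest path of $G'$ from $m$ to one of $i_1,i_2$. By \ref{lightest}, it suffices to show that this path contains no major vertex.

Suppose that it does. Let $w$ be its first major vertex, and let $\Pi$ be its subpath from $m$ to $w$, of length $k$ say. The whole path is no longer than the corresponding half of $I'$, and so
$$k\le\min(m-i_1,\ i_2-m).$$
The vertex $w$ has no neighbour in $S$. Thus $w\in N$, and $w$ is neither close nor adjacent to $y$ or $z$. It may be adjacent to $x$.

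\claim{1}{$\Pi\setminus\{w\}$ is anticomplete to $V(C)\setminus I'$. For each $j\in[\ell+1,p]$, the union of $\Pi$ and the subpath of $P$ between $m$ and $j$ has at most $p-\ell$ vertices other than $w$.}
If $c\in V(C)$ belongs to or has a neighbour in $\Pi\setminus\{w\}$, then $d_C(m,c)\le k$ by \ref{isometric}, and so $c\in I'$. For the second assertion, $k+|j-m|$ is at most $j-i_1$ if $j\ge m$, and at most $i_2-j$ if $j<m$. This proves (1).

\claim{2}{The long inner paths from $w$ to $y$ and from $w$ to $z$ are either all balanced or all unbalanced.}
By \ref{samesign}, it is enough to find links from $w$ to $y$ and to $z$ that are both balanced or both unbalanced. Since $y,z$ are close to each other and not to $w$, the number $t(w)$ is either greater than both $t(y),t(z)$ or less than both.

In the first case, let $j$ be the least neighbour of $w$ greater than $t(y)$ and $t(z)$. As $w$ has no neighbour in $T(y)\cup T(z)$, the paths $y\dd[t(y),j]\dd w$ and $z\dd[t(z),j]\dd w$ are links. Since $t(y)$ and $t(z)$ both have colour $1$, these links are as required.

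In the second case, let $u\in\{y,z\}$. We show that there is a balanced link between $u,w$. Either $w$ is adjacent to $x$, or $w\in M(S_3)$ and $w$ has a neighbour in $Q^*\subseteq J_u$. In both cases there is a path from $w$ to $0$ with interior in $J_u\cup\{x\}$, so \ref{link} gives the link unless $u$ is thin. If $u$ is thin, then some generic vertex $v$ has a neighbour in $J_u$, and $v\ne w$ since $t(w)<t(u)<p+\ell$. By (1), a shortest path from $w$ to $v$ with interior in $\Pi\cup J_u$ is an inner path. It has no internal vertex adjacent to $u$, so \ref{thin} gives the link. This proves (2).

\medskip
Let $r$ be the last vertex of $\Pi$ with a neighbour in $Q$, and let $\Omega$ be the subpath of $\Pi$ from $r$ to $w$. Possibly $r=w$. We have $r\notin Q$, since otherwise the next vertex would have a neighbour in $Q$. Write $a=a(r)$ and $b=b(r)$. By (1), and since $w$ has no neighbour in $S$, we have $q_1+\ell<a\le b<q_2-\ell$.

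\claim{3}{$b=a+1$, and at least one of $a,b$ belongs to $I'$.}
Consider the long induced paths
$$W_y=w\dd\Omega\dd r\dd[q_1,a]\dd y,\qquad W_z=w\dd\Omega\dd r\dd[b,q_2]\dd z.$$
They are inner paths. This is clear if $r=w$. Otherwise let $r$ have distance $\kappa$ from $m$ in $\Pi$. By \ref{isometric}, $|a-m|$ and $|b-m|$ are at most $\kappa+1$. So each of the two paths has at most
$$k+2+\max(m-q_1,\ q_2-m)\le q_2-q_1<p-\ell$$
internal vertices, and their interiors are anticomplete to $X$ by (1).

By (2), $W_y$ and $W_z$ are both balanced or both unbalanced. Since $q_1$ and $q_2$ have different colours, it follows that $b-a$ is odd. If $r\ne w$, then $r$ is not major, so $b=a+1$; and $a,b\in I'$ by (1).

So let $r=w$. If $b\ge a+3$, then $W_y\cup W_z\cup R$ is a long odd hole, contrary to (H). Thus $b=a+1$. Suppose that $a,b\notin I'$; by symmetry we may assume that $b<i_1$. Let $W'$ be a shortest path from $w$ to $z$ with interior in $\Pi\cup[i_1,q_2]$. It has at most $k+q_2-m\le q_2-i_1$ internal vertices. By (1), it includes $[q_2-\ell,q_2]$, and its interior is anticomplete to $X$ and to $[q_1,a]$. So $W'$ is a long inner path, and by (2), $W_y\cup W'\cup R$ is a long odd hole. This hole has at most $q_2-q_1+2$ vertices outside $X$, contrary to (H). This proves (3).

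\medskip
By \ref{plenty}(a), some $e\in M(S_3)$ has no neighbour in $[a-\ell,b+\ell]$. Since one of $a,b$ belongs to $I$, \ref{interval} gives $a(e)\le b+\ell$ and $b(e)\ge a-\ell$. Consequently $e$ has a gap $[j,j']\subseteq Q$ with $j<a-\ell$ and $j'>b+\ell$.

Also $e\notin\Omega$. Indeed, the only major vertex of $\Omega$ is $w$, and if $w$ has a neighbour in $Q$ then $w=r$, which is adjacent to $a$. Both $e$ and $w$ have neighbours in $D^\circ$, so there is an induced path from $e$ to $r$ with interior in $\Omega\cup D^\circ$. Its interior is anticomplete to $Q$. This path, together with $e\dd[j,a]$ and $e\dd[b,j']$, forms a long pyramid with apex $e$ and triangle $\{r,a,b\}$. This is impossible, since $G$ is a candidate. This proves \ref{cleaning}.\bbox

\section{The algorithm}

We restate \ref{main}.

\begin{thm}\label{final}
There is a deterministic algorithm as follows.
\begin{description}
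\item[Input:] A graph $G$.
\item[Output:] Whether $G$ has a long odd hole.
\item[Running time:] $O(|G|^{3\ell+52})$.
\end{description}
\end{thm}
\Proof
By \ref{candidate} we may assume that $G$ is a candidate. The algorithm tries all the guesses described below. Each guess either fails or produces a subgraph, and we check whether that subgraph is a long odd hole. We answer ``yes'' exactly when some check succeeds. It therefore suffices to show that if $G$ has a long odd hole, then some guess produces the lightest one, $C$ say.

First we find a path $D$ of $C$, of length at least $2\ell$, that catches every $C$-major vertex, together with the set $D^+$. If there is no $C$-major vertex, or if the path of a base has length at most $2\ell$, then some path of $C$ of length $2\ell$ will do, and we guess it and $D^+$.

Otherwise let $(x,D)$ be a base, and apply \ref{cleaning}. We proceed as follows.
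\begin{itemize}
\item Guess $x$, $S^+$, the subset $S$, and the ends of $D$ within $S$.
\item In the first outcome of \ref{cleaning}, put $Y=S$. In the second, guess $y$, $z$, the ends and a midpoint of $I'$, and the two vertices of $C\setminus I'$ adjacent to its ends. Compute the two halves of $I'$ as lightest paths in the graph specified in \ref{cleaning}, and put $Y=S\cup I'$. In both cases we now know $Y$ and $Y^+$.
\item Form the graph obtained from $G$ by deleting $Z(Y)$, $x$, and all neighbours of $x$ except the ends of $D$. It contains $D$ and no $C$-major vertex. Guess a midpoint of $D$, and compute the two halves of $D$ as lightest paths in this graph. This is correct by \ref{lightest}, since $D$ has length at most $|C|-\ell-3$ by \ref{basic}.
\end{itemize}
The two vertices of $D^+\setminus D$ belong to $S^+$, so we know $D^+$ as well.

Now let $P$ be the other path of $C$ between the ends of $D$. The graph obtained from $G$ by deleting $Z(D)$ contains $C$ and no $C$-major vertex. Guess a midpoint of $P$. By \ref{lightest}, the two halves of $P$ are the lightest paths between their ends in this graph. We compute them, and so obtain $C$.

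We have guessed at most $3\ell+39$ vertices for $S^+$, the three vertices $x,y,z$, five vertices for $I'$, and two further midpoints. This is at most $3\ell+49$ vertices in all, and the number of ways to assign roles to them depends only on $\ell$. For each guess we compute at most six lightest paths, in time $O(|G|^3)$. This proves \ref{final}.\bbox

\end{document}
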